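\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite,hyperref}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A short proof of uniqueness in the inverse problem\\[0.2cm]
for differential operators with distribution coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
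\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko proved that a differential operator of order $n \ge 2$ on the half-line, with distribution coefficients of various singularity orders, is determined together with its boundary forms by the Weyl matrix. We give a short self-contained proof of this theorem in its full generality. Birkhoff solutions and asymptotics of the Weyl solutions are replaced by a single a priori estimate, which is applied to the matrix of spectral mappings itself. The coefficients are then identified by testing a bilinear form on exponentials.

\vspace{1cm}

\section{Introduction} \label{sec:intr}

Let $n = 2m + \tau$, where $m \in \mathbb N$ and $\tau \in \{0,1\}$. The subject of this paper is the expression
\begin{align} \nonumber
\ell_n(y) := {} & y^{(n)} + \sum_{k = 0}^{m-1} (-1)^{i_{2k} + k} \bigl(\sigma_{2k}^{(i_{2k})} y^{(k)}\bigr)^{(k)} \\ \label{defl}
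& + \sum_{k = 0}^{m + \tau - 2} (-1)^{i_{2k+1} + k + 1} \Bigl[\bigl(\sigma_{2k+1}^{(i_{2k+1})} y^{(k)}\bigr)^{(k+1)} + \bigl(\sigma_{2k+1}^{(i_{2k+1})} y^{(k+1)}\bigr)^{(k)}\Bigr]
\end{align}
on $\mathbb R_+ = (0,\iy)$, with distributional derivatives of the complex-valued functions $\sigma_\nu$. We fix the singularity orders $I = (i_\nu)_{\nu=0}^{n-2}$, which are any integers with $0 \le i_{2k+j} \le m-k-j$, $j = 0,1$. The coefficients $\Sigma = (\sigma_\nu)_{\nu=0}^{n-2}$ are taken from the class $\Sigma_I$ defined by two requirements: all $\sigma_\nu$ lie in $L_1(\mathbb R_+)$ and, for even $n$, $\sigma_\nu \in L_2(\mathbb R_+)$ whenever $i_\nu$ has its largest admissible value.

Our purpose is to simplify the proof of the uniqueness theorem for the inverse spectral problem on the half-line, obtained by Bondarenko \cite[Theorem~4.3]{Bond23}. We first recall how equations with such coefficients are understood, and then state the problem.

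\subsection{Regularization}

For the largest singularity orders, Mirzoev and Shkalikov \cite{MS16, MS19} reduced the equation
\begin{equation} \label{eqv}
\ell_n(y) = \la y, \quad x \in \mathbb R_+,
\end{equation}
to a first-order system. Vladimirov \cite{Vlad17} derived such systems from bilinear forms, and his construction was applied in \cite{Bond23} to arbitrary $I$. It produces quasi-derivatives $y^{[k]}$, recalled in Section~\ref{sec:reg}. By definition, $y$ is a \textit{solution} of \eqref{eqv} if the column $\vec y = \mbox{col}(y^{[0]}, \ldots, y^{[n-1]})$ is locally absolutely continuous and
\begin{equation} \label{sys}
\vec y\,' = (J + \Lambda + V(x)) \vec y.
\end{equation}
Here $J$ has ones on the superdiagonal, $\Lambda$ has the entry $\la$ at the position $(n,1)$, all their other entries vanish, and
\begin{equation} \label{condV}
V \ \text{is lower-triangular}, \qquad V \in L_1(\mathbb R_+), \qquad \trace V = 0.
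\end{equation}
The analytic part of our proof uses nothing about $V$ except \eqref{condV}.

\subsection{Inverse problem}

Let $U = [u_{s,j}]_{s,j=1}^n = P_U L_U$, where $L_U$ is a unit lower-triangular matrix and $P_U$ is the permutation matrix with ones at the positions $(s, p_s+1)$. The components of $U \vec y(0)$ are the boundary forms
$$
U_s(y) = y^{[p_s]}(0) + \sum_{j=1}^{p_s} u_{s,j} y^{[j-1]}(0), \quad s = \overline{1,n}.
$$
Write $\la = \rho^n$ and arrange the $n$-th roots of unity so that $\re(\rho\om_1) \le \ldots \le \re(\rho\om_n)$. The \textit{Weyl solutions} $\Phi_k(x,\la)$, $k = \overline{1,n}$, of \eqref{eqv} are specified by
\begin{equation} \label{bcPhi}
U_s(\Phi_k) = \de_{s,k}, \quad s = \overline{1,k}, \qquad \Phi_k(x,\la) = O(\exp(\rho\om_k x)), \quad x \to \iy.
\end{equation}
The \textit{Weyl matrix} $M(\la) := [U_s(\Phi_k)]_{s,k=1}^n$ is unit lower-triangular. If $C(x,\la)$ is the matrix solution of \eqref{sys} with $C(0,\la) = U^{-1}$, and $\Phi := [\vec\Phi_1, \ldots, \vec\Phi_n]$, then
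\begin{equation} \label{PhiC}
\Phi(x,\la) = C(x,\la) M(\la).
\end{equation}

\begin{ip} \label{ip:main}
Recover $\Sigma$ and $U$ from $P_U$ and $M(\la)$.
\end{ip}

For regular coefficients, problems of this kind were solved by Yurko \cite{Yur02} by the method of spectral mappings, which goes back to Leibenson \cite{Leib66}. For distribution coefficients, uniqueness was proved in \cite{Bond21} on a finite interval and in \cite{Bond23} on the half-line; see \cite{Bond23-reg, Bond25} for later developments. The method shows, by the Phragm\'en--Lindel\"of and Liouville theorems, that the matrix $\mathcal P = \Phi \tilde\Phi^{-1}$ built from two problems with the same Weyl matrix does not depend on $\la$. For $n = 2$, a very short argument of this type is due to Bennewitz \cite{Ben01}. We keep this scheme and change its two laborious parts.

The first part is the estimate of $\mathcal P$ for large $\la$. In \cite{Bond23}, it is deduced from the asymptotics of the Weyl solutions, and these come from Birkhoff systems of solutions. For integrable coefficients, the construction of such systems is a substantial task, carried out by Savchuk and Shkalikov \cite{SS20} on an interval and by Kuznetsova \cite{Kuz24} on the half-line. We observe that this chain can be bypassed. For each fixed $\la$, the matrix $\mathcal P$ is a \textit{bounded} solution of a linear equation in $x$, and its initial value does not depend on $\la$. An elementary estimate of bounded solutions by their initial values then gives the required uniformity in $\la$. The estimate itself is of a standard kind, based on Levinson's integral equations (see \cite[Chapter~3]{CL55}), and the use of boundedness in $x$ as a normalization is familiar from Beals and Coifman \cite{BC84}. The point here is to apply it directly to $\mathcal P$.

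The second part is the passage from $\mathcal P$ to the coefficients, made in \cite[Lemma~2.3]{Bond23} by an entrywise analysis of a matrix equation and an induction. We show instead that the difference of the two bilinear forms is a total derivative, and substitute exponentials into it. A comparison of bilinear forms, relying on a density lemma, was used earlier in \cite{Bond23-reg}; no density argument is needed here.

The result is Theorem~\ref{thm:uniq}, which contains \cite[Theorem~4.3]{Bond23}. Its proof uses only basic facts on linear systems and the two classical theorems named above. The other topics of \cite{Bond23}, namely the analytic properties of $M(\la)$ and the problem on a finite interval, are not treated.

\medskip

Section~\ref{sec:reg} describes the quasi-derivatives and contains the algebraic lemma. In Section~\ref{sec:bound}, we estimate bounded solutions. The uniqueness theorem is proved in Section~\ref{sec:ip}, and Section~\ref{sec:ex} illustrates the algebraic lemma for $n = 2$ and $n = 3$. Throughout, $|\cdot|$ is the Euclidean norm of a vector or of a matrix (the root of the sum of the squared moduli of the entries). A tilde marks the objects that belong to a second problem, with the same $I$ and with data $\tilde\Sigma$, $\tilde U$.

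\section{Regularization} \label{sec:reg}

Put
$$
b_{2k}(y,z) := y^{(k)} z^{(k)}, \qquad b_{2k+1}(y,z) := y^{(k)} z^{(k+1)} - y^{(k+1)} z^{(k)}.
$$
For smooth $y$ and $z \in C_0^\iy(\mathbb R_+)$, the distribution $\ell_n(y) - y^{(n)}$ takes on $z$ the value $\int_0^\iy q(y,z)\,dx$, where
\begin{equation} \label{defq}
q(y,z) := \sum_{\nu=0}^{n-2} \sigma_\nu \, \frac{d^{i_\nu}}{dx^{i_\nu}} b_\nu(y,z) = \sum_{r,j=0}^m q_{r,j}\, y^{(r)} z^{(j)}.
\end{equation}
The last equality defines $q_{r,j} \in L_1(\mathbb R_+)$ by the Leibniz rule. The $\nu$-th term contributes only to the entries with $r + j = \nu + i_\nu \le 2m-1$, so $q_{m,m} = 0$. It contains a derivative of order $m$ only if $i_\nu$ is maximal, so $q_{r,m}, q_{m,j} \in L_2(\mathbb R_+)$ for even $n$. Also, for even $n$, only the symmetric term $\nu = 2m-2$ can reach $r + j = 2m-1$, so $q_{m-1,m} = q_{m,m-1}$.

The quasi-derivatives of \cite{Vlad17, Bond23} can be written for both parities of $n$ at once:
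\begin{equation} \label{quasi}
\begin{aligned}
y^{[k]} & := y^{(k)}, & k & = \overline{0, n-m-1}, \\
y^{[n-j]} & := (y^{[n-j-1]})' + (-1)^j \sum_{r=0}^m q_{r,j}\, y^{(r)}, \qquad & j & = m, m-1, \ldots, 0.
\end{aligned}
\end{equation}
Successive substitution gives $y^{[n]} = y^{(n)} + \sum_{r,j} (-1)^j (q_{r,j} y^{(r)})^{(j)} = \ell_n(y)$ in the sense of distributions. By \eqref{quasi}, we have $y^{(r)} = y^{[r]}$ for $r < m$, and
\begin{equation} \label{ym}
y^{(m)} = y^{[m]} \quad (n \text{ odd}), \qquad y^{(m)} = y^{[m]} - (-1)^m \sum_{r=0}^{m-1} q_{r,m}\, y^{[r]} \quad (n \text{ even}).
\end{equation}
Inserting these expressions into \eqref{quasi}, we obtain
\begin{equation} \label{defV}
(y^{[k-1]})' = y^{[k]} + \sum_{j=1}^k V_{k,j}\, y^{[j-1]}, \quad k = \overline{1,n}.
\end{equation}
This defines a lower-triangular matrix $V$ and turns the equation $y^{[n]} = \la y$ into \eqref{sys}. The sum $J + V$ is the matrix $\mathscr F_I(\Sigma)$ of \cite{Bond23}. The entries of $V$ are linear combinations of the $q_{r,j}$ and, for even $n$, of the products $q_{r,m} q_{m,j}$, so they are integrable. The diagonal of $V$ vanishes for odd $n$. For even $n$, its only possibly nonzero entries are $V_{m,m} = (-1)^{m+1} q_{m-1,m}$ and $V_{m+1,m+1} = (-1)^m q_{m,m-1}$. Thus \eqref{condV} holds.

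\begin{lem} \label{lem:alg}
Let $\Sigma, \tilde\Sigma \in \Sigma_I$, and let $Y$, $\tilde Y$ be fundamental matrices of the corresponding systems \eqref{sys} with $\la = 0$. If $Y(x) \tilde Y^{-1}(x)$ is unit lower-triangular for all $x$, then $\Sigma = \tilde\Sigma$ and $Y = \tilde Y$.
\end{lem}

\begin{proof}
\textsc{Step 1.} The matrices $Y$ and $\tilde Y$ have the same first row $y$. Their rows are the quasi-derivatives $y^{[k]}$ and $\tilde y^{[k]}$, $k = \overline{0,n-1}$, of this vector function with respect to $\Sigma$ and $\tilde\Sigma$, and $y^{[n]} = \tilde y^{[n]} = 0$. Put $d_k := y^{[k]} - \tilde y^{[k]}$, $\hat\sigma_\nu := \sigma_\nu - \tilde\sigma_\nu$, $\hat q := q - \tilde q$. Then $d_n = d_{n-m-1} = 0$. By the hypothesis, each $d_k$ with $k < n$ is a combination of $y^{[0]}, \ldots, y^{[k-1]}$ with locally absolutely continuous coefficients. Subtraction of the two recurrences \eqref{quasi} gives
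$$
\sum_{r=0}^m \hat q_{r,j}\, y^{(r)} = (-1)^j (d_{n-j} - d_{n-j-1}'), \quad j = \overline{0,m}.
$$
Fix $z \in C_0^\iy(\mathbb R_+)$, multiply by $z^{(j)}$, and sum over $j$. We get
\begin{equation} \label{total}
\hat q(y,z) = h', \qquad h := \sum_{j=0}^{m-1} (-1)^{j+1} d_{n-j-1} z^{(j)} = \sum_{l=0}^{n-2} h_l\, y^{[l]},
\end{equation}
where the scalar functions $h_l$ are absolutely continuous and have compact support in $\mathbb R_+$.

The rows $y^{[0]}, \ldots, y^{[n-1]}$ are linearly independent at every point. If $l$ is the largest index with $h_l \not\equiv 0$, then, by \eqref{defV}, $h'$ contains $y^{[l+1]}$ with the coefficient $h_l$. But $\hat q(y,z)$ is a combination of $y^{[0]}, \ldots, y^{[m]}$. Hence $h_l \equiv 0$ for $l \ge m$, and \eqref{total} reads
$$
\hat q(y,z) = \Bigl( \sum_{l=0}^{m-1} h_l\, y^{(l)} \Bigr)'.
$$
Both sides are combinations of the rows $y, y', \ldots, y^{(m)}$, which are independent almost everywhere by \eqref{ym}. So their coefficients agree, and the identity remains true when $y$ is replaced by any smooth function $\psi$. Integrating it, we find
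\begin{equation} \label{zero}
\int_0^\iy \hat q(\psi, z)\,dx = 0, \quad \psi \in C^\iy(\mathbb R_+), \quad z \in C_0^\iy(\mathbb R_+).
\end{equation}

\textsc{Step 2.} Take $\psi = e^{\xi x}$ and $z = e^{-\xi x} \varphi$, where $\xi \in \mathbb C$ and $\varphi \in C_0^\iy(\mathbb R_+)$. Then
$$
b_{2k}(\psi,z) = \xi^k \bigl(\tfrac{d}{dx} - \xi\bigr)^k \varphi, \qquad
b_{2k+1}(\psi,z) = \xi^k \bigl(\tfrac{d}{dx} - \xi\bigr)^k \bigl(\tfrac{d}{dx} - 2\xi\bigr) \varphi.
$$
Thus $b_\nu(\psi,z)$ is a polynomial in $\xi$ with the leading term $c_\nu \varphi\, \xi^\nu$, where $c_\nu$ is a nonzero constant. Suppose that $\Sigma \ne \tilde\Sigma$, and let $\nu$ be the largest index with $\hat\sigma_\nu \ne 0$. In view of \eqref{defq}, the coefficient of $\xi^\nu$ in \eqref{zero} yields $\int_0^\iy \hat\sigma_\nu \varphi^{(i_\nu)}\,dx = 0$ for all $\varphi$. Therefore $\hat\sigma_\nu$ is a polynomial. Being integrable on $\mathbb R_+$, it vanishes, which is a contradiction. So $\Sigma = \tilde\Sigma$. The two sets of quasi-derivatives of $y$ now coincide, that is, $Y = \tilde Y$.
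\end{proof}

\section{Bounded solutions} \label{sec:bound}

The growth condition in \eqref{bcPhi} is imposed on the solution only. The first lemma extends it to the quasi-derivatives.

\begin{lem} \label{lem:growth}
Fix $\la \in \mathbb C$ and $\mu \in \mathbb R$. If a solution of \eqref{eqv} satisfies $y(x) = O(e^{\mu x})$ as $x \to \iy$, then $\vec y(x) = O(e^{\mu x})$.
\end{lem}

\begin{proof}
Put $A := J + \Lambda$. For $a \in \mathbb C^n$, the components of $e^{tA} a$ are the successive derivatives of the first one. Hence $\max_{0 \le t \le 1} |(e^{tA} a)_1|$ is a norm on $\mathbb C^n$, and it is at least $c|a|$ for some $c > 0$. Since $\int_x^{x+1} |V|\,dt \to 0$ as $x \to \iy$, variation of constants and Gronwall's inequality give $|\vec y(x+t) - e^{tA} \vec y(x)| \le o(1) |\vec y(x)|$ uniformly in $t \in [0,1]$. Consequently, $(c - o(1)) |\vec y(x)| \le \max_{0 \le t \le 1} |y(x+t)|$.
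\end{proof}

For a nonnegative function $w \in L_1(\mathbb R_+)$ and $\ga > 0$, put
$$
K := \exp \int_0^\iy w\,dt, \qquad \eta(\ga) := \sup_{x \ge 0} \int_x^\iy e^{-\ga(t-x)} w(t)\,dt.
$$
For every $\de > 0$, we have $\eta(\ga) \le \sup_x \int_x^{x+\de} w\,dt + e^{-\ga\de} \int_0^\iy w\,dt$. Hence $\eta(\ga) \to 0$ as $\ga \to \iy$.

\begin{lem} \label{lem:bound}
Consider in $\mathbb C^N$ the system
$$
v' = H v + G(x) v, \qquad H = \diag\{\be_1, \ldots, \be_N\},
$$
where $G$ is measurable, $|G(x) v| \le w(x) |v|$, and each $\be_j$ satisfies either $\re \be_j \le 0$ or $\re \be_j \ge \ga$. Write $v = v_- + v_+$ for the splitting into the components of the first and of the second kind. If $K \eta(\ga) \le 1/2$, then for every vector $a = a_-$ there is exactly one solution that is bounded on $[0,\iy)$ and has $v_-(0) = a$. It satisfies
\begin{equation} \label{est}
\sup_{x \ge 0} |v(x)| \le 2K |a|, \qquad \sup_{x \ge 0} |v_+(x)| \le 2K \eta(\ga) |a|.
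\end{equation}
\end{lem}

\begin{proof}
Apply variation of constants from $0$ for $v_-$ and from $\iy$ for $v_+$. It shows that a bounded continuous function $v$ solves the problem if and only if $v = e^{xH} a + T_- v + T_+ v$, where
$$
(T_- v)(x) := \int_0^x e^{(x-t)H} (Gv)_-(t)\,dt, \qquad (T_+ v)(x) := -\int_x^\iy e^{(x-t)H} (Gv)_+(t)\,dt.
$$
In the supremum norm, $\|T_+\| \le \eta(\ga)$ and $\|T_-^j\| \le (\int_0^\iy w\,dt)^j / j!$, so $\|(1 - T_-)^{-1}\| \le K$. Since $K\eta(\ga) \le 1/2$, the operator $1 - T_- - T_+$ has an inverse of norm at most $2K$. It remains to note that $|e^{xH} a| \le |a|$ and $v_+ = T_+ v$.
\end{proof}

To apply this lemma, we diagonalize $J + \Lambda$ in the usual way (cf.\ \cite{SS20}). For $|\la| \ge 1$, put
$$
B := \diag\{\om_1, \ldots, \om_n\}, \qquad S := \diag\{1, \rho, \ldots, \rho^{n-1}\}\, \Omega, \qquad \Omega := [\om_k^{j-1}]_{j,k=1}^n.
$$
Since $\Omega / \sqrt n$ is unitary, every matrix $X = [X_{k,j}]$ satisfies
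\begin{equation} \label{norm}
|S^{-1} X S|^2 = \sum_{k,j=1}^n |\rho|^{2(j-k)} |X_{k,j}|^2.
\end{equation}
In particular, $|S^{-1} X S| \le |X|$ for lower-triangular $X$. Thus
\begin{equation} \label{conj}
S^{-1} (J + \Lambda + V) S = \rho B + W, \qquad |W(x,\rho)| \le |V(x)|.
\end{equation}
Two different $n$-th roots of a nonreal number have different real parts, because they cannot be complex conjugate. Applying this to $\pm\mathrm i$, we find $c_0 = c_0(n) > 0$ such that
\begin{equation} \label{gap}
\re(\rho\om_k - \rho\om_j) \ge c_0 |\rho|, \qquad k > j, \quad \la \in \mathrm i \mathbb R.
\end{equation}

\section{Inverse problem on the half-line} \label{sec:ip}

We begin by checking, with the classical Vandermonde argument (cf.\ \cite{Yur02}), that the Weyl matrix is defined at the points where we are going to use it. This only shows that the hypothesis of Theorem~\ref{thm:uniq} makes sense. None of the formulas in the following proof enters the proof of the theorem.

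\begin{lem} \label{lem:exist}
For all $\la \in \mathrm i \mathbb R$ of sufficiently large modulus, the Weyl solutions exist and are unique.
\end{lem}

\begin{proof}
Fix $k$. The substitution $\vec y = e^{\rho\om_k x} S v$ turns \eqref{sys} into $v' = \rho(B - \om_k) v + W v$. By Lemma~\ref{lem:growth}, the growth condition in \eqref{bcPhi} means that $v$ is bounded. Lemma~\ref{lem:bound}, with $w = |V|$ and $\ga = c_0 |\rho|$, parametrizes the bounded solutions linearly by the vectors $a = \mbox{col}(a_1, \ldots, a_k, 0, \ldots, 0)$ and gives $|v(0) - a| \le o(1) |a|$ as $|\la| \to \iy$. Hence
\begin{equation} \label{Us}
\rho^{-p_s} U_s(y) = \sum_{l=1}^k \bigl(\om_l^{p_s} + o(1)\bigr) a_l, \quad s = \overline{1,n}.
\end{equation}
The roots $\om_1, \ldots, \om_k$ are consecutive on the unit circle. So, up to the order of columns and nonzero factors in rows, $[\om_l^{p_s}]_{s,l=1}^k$ is the Vandermonde matrix of the distinct numbers $\exp(2\pi \mathrm i p_s / n)$, $s = \overline{1,k}$. Only finitely many such matrices occur. Therefore, for large $|\la|$, the conditions $U_s(y) = \de_{s,k}$, $s = \overline{1,k}$, have a unique solution $a$.
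\end{proof}

\begin{thm} \label{thm:uniq}
Let $\Sigma, \tilde\Sigma \in \Sigma_I$ and $P_U = P_{\tilde U}$. Suppose that $M(\la) = \tilde M(\la)$ for all $\la \in \mathrm i \mathbb R$ of sufficiently large modulus. Then $\sigma_\nu = \tilde\sigma_\nu$ a.e.\ on $\mathbb R_+$, $\nu = \overline{0,n-2}$, and $U = \tilde U$.
\end{thm}

\begin{proof}
The matrix of the system \eqref{sys} has zero trace, so $\det C$ and $\det \tilde C$ are constants equal to $\pm 1$. Hence
$$
\mathcal P(x,\la) := C(x,\la) \tilde C^{-1}(x,\la)
$$
is entire in $\la$, and its determinant is constant. It solves the problem
\begin{equation} \label{eqP}
\mathcal P' = (J + \Lambda + V) \mathcal P - \mathcal P (J + \Lambda + \tilde V), \qquad \mathcal P(0,\la) = U^{-1} \tilde U = L_U^{-1} L_{\tilde U} =: L,
\end{equation}
where $L$ is unit lower-triangular. In particular, $\det \mathcal P \equiv 1$.

\smallskip

\textsc{Step 1. Boundedness in $x$.} Fix a large $\la \in \mathrm i \mathbb R$. By \eqref{PhiC} and $M(\la) = \tilde M(\la)$,
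$$
\mathcal P = \Phi \tilde\Phi^{-1} = \bigl(\Phi e^{-\rho B x}\bigr) \bigl(\tilde\Phi e^{-\rho B x}\bigr)^{-1}.
$$
Both matrices in parentheses are bounded on $[0,\iy)$ by Lemma~\ref{lem:growth}. Their determinants equal $\pm 1$, since $\det M = 1$ and $\trace B = 0$. By Cramer's rule, $\mathcal P(\cdot,\la)$ is bounded on $[0,\iy)$. So far, the bound may depend on $\la$ in any way.

\smallskip

\textsc{Step 2. Uniformity in $\la$.} For $|\la| \ge 1$, put $R := S^{-1} \mathcal P S$. By \eqref{norm}, \eqref{conj}, and \eqref{eqP},
\begin{equation} \label{eqR}
R' = \rho (B R - R B) + (W R - R \tilde W), \qquad |R(0)| \le |L|,
\end{equation}
and $|W R - R \tilde W| \le w |R|$ with $w := |V| + |\tilde V|$. The first term on the right in \eqref{eqR} multiplies the entry $R_{k,j}$ by $\rho\om_k - \rho\om_j$. For $\la \in \mathrm i \mathbb R$, the real part of this number is nonpositive if $k \le j$ and is at least $c_0 |\rho|$ if $k > j$. Thus, for large $\la \in \mathrm i \mathbb R$, Lemma~\ref{lem:bound} applies to \eqref{eqR} with $N = n^2$ and $\ga = c_0 |\rho|$. The solution $R$ is bounded by Step~1, so \eqref{est} gives $|R(x)| \le 2K|L|$. In view of \eqref{norm}, this implies
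\begin{equation} \label{estP}
|\mathcal P_{k,j}(x,\la)| \le 2K |L|\, |\la|^{(k-j)/n}, \qquad x \ge 0, \quad \la \in \mathrm i \mathbb R, \quad |\la| \text{ large}.
\end{equation}

\textsc{Step 3. Conclusion.} Fix $x$. For every complex $\la$ with $|\la| \ge 1$, Gronwall's inequality applied to \eqref{eqR} gives $|R(x)| \le K |L| e^{2|\rho| x}$. Hence the entire function
$$
\la^{-1} \bigl(\mathcal P_{k,j}(x,\la) - \mathcal P_{k,j}(x,0)\bigr)
$$
has order at most $1/n < 1$. By \eqref{estP}, it tends to zero along the imaginary axis in both directions. An entire function of order less than one that is bounded on a line is bounded in both half-planes, by the Phragm\'en--Lindel\"of theorem, and so is constant, by Liouville's theorem. Thus our function vanishes, and $\mathcal P(x,\la) = \mathcal P(x)$ does not depend on $\la$.

Letting $\la \to \mathrm i \iy$ in \eqref{estP}, we see that $\mathcal P(x)$ is lower-triangular. The $(k,k+1)$ entry of \eqref{eqP} now reads $0 = \mathcal P_{k+1,k+1} - \mathcal P_{k,k}$. So all the diagonal entries equal one continuous function $\varkappa(x)$, with $\varkappa^n = \det \mathcal P = 1$ and $\varkappa(0) = 1$. Hence $\varkappa \equiv 1$. Lemma~\ref{lem:alg}, applied to $Y = C(\cdot,0)$ and $\tilde Y = \tilde C(\cdot,0)$, yields $\Sigma = \tilde\Sigma$ and $C(x,0) = \tilde C(x,0)$. At $x = 0$, the latter equality means $U = \tilde U$.
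\end{proof}

\begin{remark}
The assumption $P_U = P_{\tilde U}$ can be dropped. Indeed, \eqref{Us} with $k = 1$ gives $M_{s,1}(\la) = (\rho\om_1)^{p_s - p_1} (1 + o(1))$. This determines the differences $p_s - p_1$, and hence the permutation, because $\min_s p_s = 0$. The recovery of $P_U$ from the asymptotics of the Weyl matrix is known; see \cite{Bond25}.
\end{remark}

\section{Examples} \label{sec:ex}

In low orders, the mechanism of Lemma~\ref{lem:alg} can be seen directly. We keep the notation of its proof.

\subsection{Case n = 2}

Let $i_0 = 1$, so that $\ell_2(y) = y'' - \sigma_0' y$ and $q(y,z) = \sigma_0 (yz)'$. Here $y^{[1]} = y' - \sigma_0 y$ and $d_1 = -\hat\sigma_0 y$. The identity \eqref{total} becomes $\hat\sigma_0 (yz)' = (\hat\sigma_0 y z)'$. Hence $\hat\sigma_0$ is constant, and integrability on the half-line forces this constant to be zero.

\subsection{Case n = 3}

Let $I = (1,0)$, so that $\ell_3(y) = y''' - \sigma_0' y - (\sigma_1 y)' - \sigma_1 y'$. By \eqref{quasi},
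$$
y^{[1]} = y', \qquad y^{[2]} = y'' - (\sigma_0 + \sigma_1) y, \qquad y^{[3]} = (y^{[2]})' + (\sigma_0 - \sigma_1) y'.
$$
Since $d_2 = -(\hat\sigma_0 + \hat\sigma_1) y$, the function $\hat\sigma_0 + \hat\sigma_1$ is locally absolutely continuous, and the relation $d_3 = 0$ becomes $(\hat\sigma_0 + \hat\sigma_1)' y + 2 \hat\sigma_1 y' = 0$. The rows $y$ and $y'$ are independent. Therefore $\hat\sigma_1 = 0$ and $\hat\sigma_0' = 0$, and integrability again gives $\hat\sigma_0 = 0$.

\end{document}
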